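\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Wig}{Wig}
\DeclareMathOperator{\PW}{PW}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Lw}{\mathcal L_\omega}

\title[A short proof of a real Paley-Wiener theorem]{A short proof of the real Paley-Wiener theorem for ultradifferentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boiti, Jornet and Oliaro characterized the functions of the class $\Sch_\omega$ with spectrum in a cube by their growth in $\C^d$, by pointwise and $L^p$ bounds for their derivatives, and by their Wigner transform. We give a short, self-contained proof of this theorem for the same weights, dimensions and exponents. It uses a supporting line of the weight, the formulas of Cauchy and Parseval, and elementary identities for the Wigner transform. The complex Paley-Wiener theorem for the cube is proved along the way.
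\end{abstract}

\maketitle

\section{Introduction}

The classical Paley-Wiener theorems locate the support of $\hat f$ through the growth of $f$ in complex directions. Their ``real'' counterparts read the same information from quantities defined on $\R^d$. The model is Bang's formula \cite{B}, by which $\|f^{(n)}\|_{L^p}^{1/n}$ tends to the radius of the support of $\hat f$ in one variable. The subject was developed further by Tuan, by Andersen \cite{A}, and by Andersen and de Jeu \cite{AD}, whose paper also surveys the literature.

In the spaces $\Sch_\omega$ of Bj\"orck \cite{Bj}, the polynomial decay of Schwartz functions is replaced by decay faster than every $e^{-\lambda\omega}$, for a weight function $\omega$. For weights in the sense of Braun, Meise and Taylor \cite{BMT}, Boiti, Jornet and Oliaro proved that five descriptions of the functions in $\Sch_\omega$ with spectrum in a cube are equivalent \cite[Theorem 3.17]{BJO}. One of them involves only the Wigner transform. Their proof quotes the complex Paley-Wiener theorem for Beurling classes. It then relies on estimates for the Young conjugate of the weight, on several equivalent systems of seminorms for $\Sch_\omega$, on ultradifferentiable cut-off functions, and on a Paley-Wiener theory for the Gabor transform.

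The purpose of this note is to prove the same theorem without these tools. There are three simplifications. First, the complex estimate follows from Fourier inversion applied to $Pf$, for a single well-chosen polynomial $P$. Cauchy's formula turns it into the real estimate with the exact constant, so no Leibniz expansion is needed. Second, the lower bound in Bang's formula follows by pairing $D_j^nf$ with $f$ or with $D_jf$. Third, the limit formula for the Wigner transform just measures how far the support of $\Wig f$ extends in the frequency variable. The support property of $\Wig f$ bounds this extent from above, and its marginal bounds it from below.

Each step has antecedents. Andersen and de Jeu \cite[Section 3]{AD} pass from complex to real estimates by the formulas of Cauchy and Stirling, and so avoid shifting contours. We keep the angular integral in Cauchy's formula, which cancels the factor $\sqrt n$ in Stirling's formula. The use of Plancherel's theorem for Bang's formula is due to Tuan (see \cite[Section 1]{AD}). Lemma~\ref{line} is a pointwise form of the convex duality used in \cite{BMT} and \cite[Lemma 2.3]{BJO}. Marginals are used in \cite{Au,HR} to transfer decay from $\Wig f$ to $\hat f$. The inversion formula in Lemma~\ref{inversion} is classical, and serves the same purpose in \cite[Lemma 3.16]{BJO}.

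Section 2 fixes the notation and contains one lemma on weights. In Section 3 we treat derivatives, then the Wigner transform, and conclude with the main result, Theorem~\ref{main}. The results of \cite{BJO} on the Gabor transform and on iterates of polynomials are not part of that theorem and are not considered here.

\section{Preliminaries}

We work with the weights of \cite{BJO}.

\begin{Def}
A continuous increasing function $\omega:[0,\infty)\to[0,\infty)$ is a \emph{non-quasianalytic weight function} if, for some $L\ge1$, $a\in\R$ and $b>0$,
\begin{itemize}
\item[$(\alpha)$] $\omega(2t)\le L(\omega(t)+1)$ for $t\ge0$;
\item[$(\beta)$] $\int_1^\infty\omega(t)t^{-2}\,dt<\infty$;
\item[$(\gamma)$] $\omega(t)\ge a+b\log(1+t)$ for $t\ge0$;
\item[$(\delta)$] $\varphi(t):=\omega(e^t)$ is convex.
\end{itemize}
We fix such a weight and write $\omega(z)=\omega(|z|)$ for $z\in\C^d$.
\end{Def}

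\begin{Rem}
From $(\alpha)$ and monotonicity we get, for $s,t\ge0$ and $m\ge1$,
\begin{equation}\label{sum}
\omega(s+t)\le L(\omega(s)+\omega(t)+1),\qquad \omega(mt)\le c_m(\omega(t)+1),
\end{equation}
with suitable constants $c_m$. From $(\gamma)$, with $\sigma:=(d+1)/b$,
\begin{equation}\label{int}
e^{-\sigma\omega}\in L^p(\R^d)\qquad\text{for all }1\le p\le\infty .
\end{equation}
\end{Rem}

Convexity enters only through the next lemma.

\begin{Lemma}\label{line}
Let $k\ge0$ and $\lambda=k+1/b$. There is $C>0$ such that for each $r>1$ one can find $n\in\N_0$ with
\[
(t/r)^n\le Ce^{\lambda\omega(t)-k\omega(r)}\qquad\text{for all }t\ge0.
\]
\end{Lemma}

\begin{proof}
Let $s\ge0$ be the slope of a supporting line of $\lambda\varphi$ at $\log r$, and let $n$ be the integer part of $s$. For $t\ge1$ we have $s\log(t/r)\le\lambda\omega(t)-\lambda\omega(r)$. Since $r\le e^{(\omega(r)-a)/b}$ by $(\gamma)$,
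\[
(t/r)^n\le r\,(t/r)^s\le r\,e^{\lambda\omega(t)-\lambda\omega(r)}\le e^{-a/b}e^{\lambda\omega(t)-k\omega(r)}.
\]
For $t<1$ the left side is at most its value at $t=1$. So $C=e^{\lambda\omega(1)-a/b}$ works.
\end{proof}

We put $D_j=-i\partial_j$, $z\cdot\xi=\sum_jz_j\xi_j$ (also for complex vectors), and $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$. The pairing $\langle u,v\rangle$ is conjugate linear in $v$ and extends $\int u\bar v$. The exponent conjugate to $p$ is $p'$. The norm of $F(x,\xi)$ in $L^{p,q}(\R^{2d})$ is computed by taking the $L^p$ norm in $x$ and then the $L^q$ norm in $\xi$.

\begin{Def}[\cite{Bj}]\label{defS}
A function $u\in L^1(\R^d)$ belongs to $\Sch_\omega(\R^d)$ if $u$ and $\hat u$ are smooth and $e^{\lambda\omega}D^\alpha u$, $e^{\lambda\omega}D^\alpha\hat u$ are bounded for all $\lambda>0$ and $\alpha\in\N_0^d$. The dual space is $\Sch'_\omega(\R^d)$.
\end{Def}

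As usual, we identify functions that agree almost everywhere with each other and with the ultradistribution they define. We also use the auxiliary space
\[
\Lw:=\{u:\ e^{\lambda\omega}u\in L^1(\R^d)\text{ for all }\lambda>0\}.
\]
By \eqref{int} and H\"older's inequality, $u\in\Lw$ as soon as $e^{\lambda\omega}u\in L^p$ for some fixed $p$ and all $\lambda>0$. In particular $\Sch_\omega(\R^d)\subset\Lw$.

The \emph{Wigner transform} of $u,v\in L^2(\R^d)$ is
\begin{equation}\label{wig}
\begin{split}
\Wig(u,v)(x,\xi)&=\int u(x+\tfrac t2)\,\overline{v(x-\tfrac t2)}\,e^{-i\xi\cdot t}dt\\
&=2^d\int u(y)\,\overline{v(2x-y)}\,e^{-2i\xi\cdot(y-x)}dy,
\end{split}
\end{equation}
and $\Wig u:=\Wig(u,u)$. For $u\in L^1\cap L^2$, the theorems of Parseval and Fubini give, respectively, the standard identities (see \cite[Section 4.3]{G})
\begin{gather}
\Wig u(x,\xi)=(2\pi)^{-d}\int\hat u(\xi+\tfrac\eta2)\,\overline{\hat u(\xi-\tfrac\eta2)}\,e^{ix\cdot\eta}d\eta,\label{freq}\\
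\int\Wig u(x,\xi)\,dx=|\hat u(\xi)|^2.\label{marg}
\end{gather}

The map $u\otimes\bar v\mapsto\Wig(u,v)$ is a linear change of variables followed by a partial Fourier transform, and is $(2\pi)^{d/2}$ times a unitary operator. For $f\in\Sch'_\omega(\R^d)$, the transform $\Wig f\in\Sch'_\omega(\R^{2d})$ is defined by extending this map by duality and applying it to $f\otimes\bar f$. So it agrees with \eqref{wig} when $f\in L^2$, and by its definition it satisfies Moyal's identity
\begin{equation}\label{moyal}
\langle\Wig f,\Wig(\phi,g)\rangle=(2\pi)^d\langle f,\phi\rangle\overline{\langle f,g\rangle},\qquad\phi,g\in\Sch_\omega(\R^d).
\end{equation}

\section{Real Paley-Wiener theorems for $\omega$-ultradifferentiable functions}

Throughout this section $1\le p,q\le\infty$ and $R>0$. The cube $Q_R=[-R,R]^d$ has supporting function $H_R(y)=R\sum_j|y_j|$. We set
\[
R_{\hat f}:=\sup\{|\xi|_\infty:\ \xi\in\supp\hat f\}\in[0,\infty],
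\]
with $R_{\hat f}=0$ for $f=0$. Thus $\supp\hat f\subset Q_R$ means $R_{\hat f}\le R$. Following \cite{BJO}, we let $\PW_R^\omega(\R^d)$ be the space of all $f\in C^\infty(\R^d)$ such that, for each $\lambda>0$ and some $C_\lambda>0$,
\begin{equation}\label{PW}
|D^\alpha f(x)|\le C_\lambda R^{|\alpha|}e^{-\lambda\omega\left(\frac{x}{|\alpha|+1}\right)},\qquad\alpha\in\N_0^d,\ x\in\R^d.
\end{equation}
The complex estimate with which we compare it is
\begin{equation}\label{complex}
\forall k\in\N_0\ \exists C_k>0:\qquad|f(z)|\le C_ke^{H_R(\Im z)-k\omega(z)},\quad z\in\C^d.
\end{equation}

\begin{Lemma}\label{up}
Every $f\in\Lw$ with $\supp\hat f\subset Q_R$ extends to an entire function satisfying \eqref{complex}.
\end{Lemma}

\begin{proof}
By $(\gamma)$, $Pf\in L^1$ for every polynomial $P$. Hence $\hat f$ is smooth, and $\widehat{Pf}=P(i\partial)\hat f$ is supported in $Q_R$. Fourier inversion extends $f$ to an entire function, and gives
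\[
P(z)f(z)=(2\pi)^{-d}\int_{Q_R}\widehat{Pf}(\xi)e^{iz\cdot\xi}d\xi,\qquad z\in\C^d,
\]
because both sides are entire and agree on $\R^d$. Therefore
\begin{equation}\label{poly}
|P(z)f(z)|\le(R/\pi)^de^{H_R(\Im z)}\|Pf\|_{L^1}.
\end{equation}
The choice $P=1$ proves \eqref{complex} for $|z|\le1$. If $r=|z|>1$, take $\lambda$, $C$ and $n$ from Lemma~\ref{line} and put $P(x)=(x\cdot\bar z/r^2)^n$. Then $P(z)=1$ and $|P(x)|\le(|x|/r)^n$, so
\[
\|Pf\|_{L^1}\le Ce^{-k\omega(z)}\|e^{\lambda\omega}f\|_{L^1}.
\]
Since $C$ and $\lambda$ do not depend on $z$, \eqref{poly} gives \eqref{complex}.
\end{proof}

\begin{Lemma}\label{down}
An entire function $f$ satisfying \eqref{complex} belongs to $\PW_R^\omega(\R^d)$.
\end{Lemma}

\begin{proof}
Fix $x\in\R^d$ and $\alpha\in\N_0^d$, and let $z=z(\theta)$ have coordinates $z_j=x_j+\alpha_jR^{-1}e^{i\theta_j}$. With the convention $0^0=1$, Cauchy's formula reads
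\[
\partial^\alpha f(x)=R^{|\alpha|}\prod_{j=1}^d\frac{\alpha_j!}{2\pi\alpha_j^{\alpha_j}}\int_{[0,2\pi]^d}f(z(\theta))e^{-i\alpha\cdot\theta}d\theta .
\]
(If $\alpha_j=0$, the $j$-th variable is simply frozen.) As $H_R(\Im z)=\sum_j\alpha_j|\sin\theta_j|$, we obtain
\[
|D^\alpha f(x)|\le C_kR^{|\alpha|}\,\sup_\theta e^{-k\omega(z(\theta))}\prod_{j=1}^dI(\alpha_j),\qquad
I(n):=\frac{n!}{2\pi n^n}\int_0^{2\pi}e^{n|\sin t|}dt .
\]
We have $I(0)=1$. For $n\ge1$, the inequality $\cos t\le1-t^2/3$ on $[0,\pi/2]$ gives
\[
\int_0^{2\pi}e^{n|\sin t|}dt=4\int_0^{\pi/2}e^{n\cos t}dt\le4e^n\int_0^\infty e^{-nt^2/3}dt\le\frac{2\pi e^n}{\sqrt n}.
\]
With Stirling's bound $n!\le e\,n^{n+1/2}e^{-n}$, this shows that $I(n)\le e$.

Finally $|z-x|\le|\alpha|/R$, so $|x|/(|\alpha|+1)\le|z|+1/R$. By \eqref{sum},
\[
\omega\Big(\frac{x}{|\alpha|+1}\Big)\le L\omega(z)+L(\omega(1/R)+1),
\]
and any $k\ge\lambda L$ yields \eqref{PW}.
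\end{proof}

For $f\in C^\infty(\R^d)$ and $\lambda\ge0$, write
\[
A_n(f,\lambda):=\max_{|\alpha|=n}\Big\|e^{\lambda\omega\left(\frac{x}{n+1}\right)}D^\alpha f(x)\Big\|_{L^p}.
\]
Let $f\in\PW_R^\omega(\R^d)$. By \eqref{sum} with $m=|\alpha|+1$, and by \eqref{int},
\begin{equation}\label{decay}
e^{\lambda\omega}D^\alpha f\in L^1\cap L^\infty\qquad\text{for all }\lambda\ge0,\ \alpha\in\N_0^d.
\end{equation}
Using \eqref{PW} with $\lambda+\sigma$ and rescaling $x$, we also get
\begin{equation}\label{upper}
A_n(f,\lambda)\le C_{\lambda+\sigma}\|e^{-\sigma\omega}\|_{L^p}(n+1)^{d/p}R^n.
\end{equation}

\begin{Cor}\label{hub}
If $f\in\Lw$ and $\supp\hat f\subset Q_R$, then $f\in\PW_R^\omega(\R^d)\cap\Sch_\omega(\R^d)$.
\end{Cor}

\begin{proof}
Lemmas~\ref{up} and~\ref{down} give $f\in\PW_R^\omega(\R^d)$. The condition on $f$ in Definition~\ref{defS} holds by \eqref{decay}. The condition on $\hat f$ holds because $\hat f$ is smooth with compact support.
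\end{proof}

\begin{Prop}\label{bang}
Let $f\in C^\infty(\R^d)$, with $e^{\lambda\omega}D^\alpha f\in L^p$ for all $\alpha\in\N_0^d$ and $\lambda\ge0$. Then $A_n(f,\lambda)^{1/n}\to R_{\hat f}$ for every $\lambda\ge0$.
\end{Prop}

\begin{proof}
We may assume $f\ne0$. All derivatives of $f$ lie in $\Lw\subset L^1$, so $\hat f$ is continuous and decays faster than any power. In particular $R_{\hat f}>0$, and all derivatives of $f$ lie in $L^1\cap L^\infty$.

If $R_{\hat f}<\infty$, then Corollary~\ref{hub} and \eqref{upper}, with $R=R_{\hat f}$, show that $\limsup A_n(f,\lambda)^{1/n}\le R_{\hat f}$. If $R_{\hat f}=\infty$, this inequality is trivial.

Now let $0<\rho<R_{\hat f}$, and choose $j$ such that $c:=\int_{|\xi_j|>\rho}|\hat f|^2d\xi>0$. Given $n$, take $\varepsilon\in\{0,1\}$ with $n+\varepsilon$ even. By Parseval's formula and H\"older's inequality,
\[
c\rho^{n+\varepsilon}\le\int\xi_j^{n+\varepsilon}|\hat f(\xi)|^2d\xi=(2\pi)^d\langle D_j^nf,D_j^\varepsilon f\rangle\le(2\pi)^dA_n(f,\lambda)\|D_j^\varepsilon f\|_{L^{p'}}.
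\]
Hence $\liminf A_n(f,\lambda)^{1/n}\ge\rho$, and we let $\rho\to R_{\hat f}$.
\end{proof}

\subsection{The Wigner transform}

For $\lambda,\mu\ge0$, write
\[
B_n(f,\lambda,\mu):=\Big\|e^{\lambda\omega\left(\frac{x}{n+1}\right)+\mu\omega(\xi)}|\xi|_\infty^n\Wig f(x,\xi)\Big\|_{L^{p,q}}.
\]
Let $f\in L^1\cap L^2$. The midpoint of two points of a cube lies in that cube, so \eqref{freq} shows that
\begin{equation}\label{supp}
\Wig f(x,\xi)=0\qquad\text{whenever }|\xi|_\infty>R_{\hat f}.
\end{equation}

\begin{Prop}\label{wiglimit}
Let $f\in L^1\cap L^2$ and $\lambda,\mu\ge0$. If $B_0(f,\lambda,\mu)<\infty$, then $B_n(f,\lambda,\mu)^{1/n}\to R_{\hat f}$.
\end{Prop}

\begin{proof}
If $R_{\hat f}<\infty$, then $B_n\le R_{\hat f}^{\,n}B_0$ by \eqref{supp} and the monotonicity of $\omega$. Conversely, let $0<\rho<R_{\hat f}$ and $E=\{\xi:|\xi|_\infty>\rho\}$. Then $\int_E|\hat f|^2>0$, so by \eqref{marg} the function $\chi_E(\xi)\Wig f(x,\xi)$ does not vanish almost everywhere. Its $L^{p,q}$ norm $c$ is therefore positive, and $B_n\ge c\rho^n$. Take $n$-th roots, let $n\to\infty$, and then let $\rho\to R_{\hat f}$.
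\end{proof}

To apply this to an ultradistribution, we first show that it is a function.

\begin{Lemma}\label{inversion}
Let $f\in\Sch'_\omega(\R^d)$, and suppose that $W=\Wig f$ is a function with $e^{\lambda\omega(x)}W\in L^1(\R^{2d})$ for all $\lambda\ge0$. Then $f$ is a function, and $e^{\lambda\omega}f\in L^\infty$ for all $\lambda\ge0$.
\end{Lemma}

\begin{proof}
We may assume $f\ne0$, and pick $g\in\Sch_\omega(\R^d)$ with $\langle f,g\rangle=1$. Insert the second form of \eqref{wig} in \eqref{moyal}. Since $W$ and $\phi$ are integrable and $g$ is bounded, Fubini's theorem shows that $f$ is the function
\[
f(y)=\pi^{-d}\iint W(x,\xi)\,g(2x-y)\,e^{2i\xi\cdot(y-x)}dx\,d\xi .
\]
From $|y|\le|2x-y|+2|x|$, \eqref{sum} and $(\alpha)$ we get $\omega(y)\le L^2(\omega(2x-y)+\omega(x)+2)$. With $\nu=\lambda L^2$, it follows that
\[
e^{\lambda\omega(y)}|f(y)|\le e^{2\nu}\|e^{\nu\omega}g\|_{L^\infty}\|e^{\nu\omega(x)}W\|_{L^1}.\qedhere
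\]
\end{proof}

We now reach the main result, which is \cite[Theorem 3.17]{BJO}. In (a), an entire function is identified with its restriction to $\R^d$.

\begin{Th}\label{main}
Let $\omega$ be a non-quasianalytic weight function, $1\le p,q\le\infty$ and $R>0$. The following statements about $f$ are equivalent.
\begin{itemize}
\item[(a)] $f$ is entire on $\C^d$ and satisfies \eqref{complex}.
\item[(b)] $f\in\PW_R^\omega(\R^d)$.
\item[(c)] $f\in C^\infty(\R^d)$ and, for every $\lambda\ge0$, we have $e^{\lambda\omega}D^\alpha f\in L^p(\R^d)$ for all $\alpha\in\N_0^d$ and
\[
\lim_{n\to\infty}\Big(\max_{|\alpha|=n}\Big\|e^{\lambda\omega\left(\frac{x}{n+1}\right)}D^\alpha f(x)\Big\|_{L^p}\Big)^{1/n}=R_{\hat f}\le R.
\]
\item[(d)] $f\in\Sch_\omega(\R^d)$ and $\supp\hat f\subset Q_R$.
\item[(e)] $f\in\Sch'_\omega(\R^d)$ and, for all $\lambda,\mu\ge0$, we have $e^{\lambda\omega(x)+\mu\omega(\xi)}\Wig f\in L^{p,q}(\R^{2d})$ and
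\[
\lim_{n\to\infty}\Big\|e^{\lambda\omega\left(\frac{x}{n+1}\right)+\mu\omega(\xi)}|\xi|_\infty^n\Wig f(x,\xi)\Big\|_{L^{p,q}}^{1/n}=R_{\hat f}\le R.
\]
\end{itemize}
\end{Th}

\begin{proof}
(d)$\Rightarrow$(a) follows from Lemma~\ref{up}, and (a)$\Rightarrow$(b) is Lemma~\ref{down}.

(b)$\Rightarrow$(c): The integrability conditions hold by \eqref{decay}. The limit exists and equals $R_{\hat f}$ by Proposition~\ref{bang}, and it is at most $R$ by \eqref{upper}.

(c)$\Rightarrow$(d): Here $f\in\Lw$ and $R_{\hat f}\le R$, so Corollary~\ref{hub} applies.

(d)$\Rightarrow$(e): One of the points $x\pm t/2$ has modulus at least $|x|$, so $\omega(x)\le\omega(x+t/2)+\omega(x-t/2)$. By \eqref{wig} and the Cauchy-Schwarz inequality,
\[
e^{\lambda\omega(x)}|\Wig f(x,\xi)|\le2^d\|e^{\lambda\omega}f\|_{L^2}^2<\infty\qquad\text{for all }\lambda\ge0.
\]
Moreover $\Wig f$ vanishes for $\xi\notin Q_R$, by \eqref{supp}. In view of \eqref{int}, $B_0(f,\lambda,\mu)$ is finite for all $\lambda,\mu\ge0$. Proposition~\ref{wiglimit} gives the limit.

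(e)$\Rightarrow$(d): H\"older's inequality and \eqref{int} give
\[
\|e^{\lambda\omega(x)}\Wig f\|_{L^1}\le B_0(f,\lambda+\sigma,\sigma)\,\|e^{-\sigma\omega}\|_{L^{p'}}\|e^{-\sigma\omega}\|_{L^{q'}}<\infty .
\]
So $f\in\Lw\cap L^2$ by Lemma~\ref{inversion}. Since $R_{\hat f}\le R$, Corollary~\ref{hub} applies again.
\end{proof}

\begin{Rem}
Under the integrability conditions in (c) or (e), the corresponding limit always exists in $[0,\infty]$ and equals $R_{\hat f}$. This follows from Proposition~\ref{bang}, and from Lemma~\ref{inversion} and Proposition~\ref{wiglimit}, respectively. Hence in (c) and (e) it suffices to require that the lower limit be at most $R$, for a single $\lambda$ or a single pair $(\lambda,\mu)$, with no reference to $\hat f$.
\end{Rem}

\begin{Rem}
In the proof of Lemma~\ref{down} we have $|z|\ge(|x|-|\alpha|/R)_+$. So the conditions of Theorem~\ref{main} also imply
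\[
|D^\alpha f(x)|\le e^dC_kR^{|\alpha|}e^{-k\omega\left((|x|-|\alpha|/R)_+\right)},\qquad k\in\N_0,\ \alpha\in\N_0^d,\ x\in\R^d,
\]
with $C_k$ as in \eqref{complex}. This sharpens \eqref{PW}: the argument of the weight is only shifted by $|\alpha|/R$, instead of being divided by $|\alpha|+1$.
\end{Rem}

\end{document}
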